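\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ii}{\mathrm i}
\newcommand{\jj}{\mathrm j}
\newcommand{\eps}{\varepsilon}

\title{On the existence of tight Grassmann $4$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a tight $4$-design in the real Grassmannian $G_{k,3k-2}$ for every $k\equiv2\pmod4$, and for every sufficiently large $k\equiv1\pmod{32}$.
The first family begins with the ten planes in $G_{2,4}$, and each of its later Grassmannians contains uncountably many noncongruent tight $4$-designs.
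The same method gives tight designs in quaternionic Grassmannians, among them a set of $28$ equiangular lines in $\mathbb H^4$.
\end{abstract}

\maketitle

\section{Introduction}

A Grassmannian design is a finite set of subspaces over which every polynomial of low degree has the same mean as over the whole Grassmannian.
Write $G_{k,d}$ for the space of $k$-dimensional subspaces of $\mathbb R^d$.
The notion is due to Bachoc, Coulangeon, and Nebe \cite{BCN}, who modelled it on the spherical designs of Delsarte, Goethals, and Seidel \cite{DGS}.
A $4$-design in $G_{k,d}$ has at least $d(d+1)/2$ elements, and it is called tight when it has exactly this many \cite{BBC}.
A tight $4$-design is also an optimal packing for the chordal distance, and a largest possible set of equidistant subspaces \cite{BBC,CHS}.

Few tight $4$-designs are known.
For $k=1$, they are the sets of equiangular lines attaining Gerzon's bound, which have been found only for $d=2,3,7,23$; see \cite{IKM}.
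Conway, Hardin, and Sloane \cite{CHS} found examples in $G_{2,4}$ and $G_{3,7}$.
Calderbank, Hardin, Rains, Shor, and Sloane \cite[Section~5]{CHRSS} extended the latter to $G_{(p-1)/2,p}$ for primes $p\equiv7\pmod8$, and their construction has been generalized using Hadamard matrices and difference sets \cite{KN,ZG}.
Apart from the ten planes in $G_{2,4}$, all the examples with $2\leq k\leq d/2$ of which we are aware have $d=2k+1$.
Baladram, Misawa, and Munemasa \cite{BMM} recently proved that the tight $4$-design in $G_{2,4}$ is unique, and pointed to existence and uniqueness in other Grassmannians as basic problems.

In this paper, we show that the ten planes are the first member of an infinite family.
We construct a tight $4$-design in $G_{k,3k-2}$ for every $k\equiv2\pmod4$, that is, in every dimension $d\equiv4\pmod{12}$ (\cref{thm:even}).
To our knowledge, these are the first examples in any even dimension $d>4$, and the first infinite family in which $k/d$ does not tend to $1/2$.
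We also settle uniqueness throughout this family.
For every $k>2$ in it, the tight $4$-designs deform with at least $d(d-4)/48$ real parameters modulo $O(d)$ (\cref{thm:nonuniqueness}), so uniqueness holds only for $k=2$.
A variant of the construction works in odd dimensions, for all sufficiently large $k\equiv1\pmod{32}$ (\cref{thm:odd}).
We do not know whether $G_{k,3k-2}$ contains a tight $4$-design for every $k\geq2$; the first case left open is $G_{4,10}$.

We next consider the quaternions.
A tight $4$-design of lines in $\mathbb H^d$, usually called a tight projective $2$-design, is a set of $2d^2-d$ equiangular lines.
Cohn, Kumar, and Minton \cite[Section~1]{CKM} proved existence for $d=3$ and reported, on numerical evidence, that such sets do not seem to exist for $d>3$; see also \cite[Section~1]{IKM}.
We construct tight $4$-designs of $k$-dimensional subspaces of $\mathbb H^{3k+1}$ for all $k\equiv0,1\pmod4$ (\cref{thm:quaternionic}).
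For $k=1$, this gives $28$ explicit equiangular lines in $\mathbb H^4$ (\cref{cor:28}), contrary to that expectation.

The starting point is that, for these parameters, a tight design can be obtained from an orthogonal basis of matrices with eigenvalues $2$ and $-1$.
This parallels the complex case, where the phase-point operators of Wootters \cite{Wootters} have eigenvalues $\pm1$ and give Appleby's designs of rank $(d\pm1)/2$ \cite{Appleby}.
We build the bases by placing rows of a character table along the blocks of a combinatorial design, an idea already present in \cite{CHRSS} and in the Steiner equiangular tight frames of Fickus, Mixon, and Tremain \cite{FMT}.
The four-dimensional ingredient is a pair of curves in $G_{2,4}$ suggested by the description of the ten planes in \cite[Section~4]{BMM}.

\Cref{sec:criterion} gives the orthogonal-basis criterion, and \cref{sec:triples} prepares the combinatorial structures.
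\Cref{sec:even} contains the main construction, and \cref{sec:nonuniqueness} deforms it.
\Cref{sec:odd,sec:quaternionic} treat odd dimensions and quaternionic Grassmannians.

\section{An orthogonal-basis criterion}
\label{sec:criterion}

Let $\mathbb K$ be $\mathbb R$ or $\mathbb H$, and let $\mathcal H_d$ be the real vector space of Hermitian $d\times d$ matrices over $\mathbb K$, with inner product $\langle A,B\rangle:=\operatorname{Re}\tr(AB)$.
Its dimension $N$ is $d(d+1)/2$ for $\mathbb K=\mathbb R$ and $d(2d-1)$ for $\mathbb K=\mathbb H$.
For $0<k<d$, let $G_{k,d}(\mathbb K)$ be the set of $k$-dimensional subspaces of $\mathbb K^d$, with scalars acting on the right.
Let $\Pi_V$ be the orthogonal projection onto $V$, and let $\sigma$ be the probability measure on $G_{k,d}(\mathbb K)$ invariant under the isometry group $O(d)$ or $Sp(d)$.

\begin{definition}
\label[definition]{def:design}
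A finite nonempty set $D\subset G_{k,d}(\mathbb K)$ is a \emph{$4$-design} if
\[
  \frac1{|D|}\sum_{V\in D}f(\Pi_V)=\int f(\Pi_V)\,d\sigma(V)
\]
for every polynomial $f:\mathcal H_d\to\mathbb R$ of degree at most $2$.
It is \emph{tight} if $|D|=N$.
\end{definition}

Every $4$-design satisfies $|D|\geq N$.
Indeed, if $A$ is orthogonal to $\Pi_V$ for all $V\in D$, then $\int\langle A,\Pi_V\rangle^2\,d\sigma(V)=0$, and $A=0$ because the projections of rank $k$ span $\mathcal H_d$.

Call $Q\in\mathcal H_d$ \emph{admissible} if $Q^2=Q+2I$.
Equivalently, $Q=3\Pi_V-I$ for a subspace $V$, whose dimension is then $(d+\tr Q)/3$.
Direct sums of admissible matrices are admissible.

\begin{lemma}
\label[lemma]{lem:criterion}
Suppose that $3k\neq d$, and that $Q_1,\ldots,Q_N\in\mathcal H_d$ are pairwise orthogonal admissible matrices of trace $3k-d$.
Then the images of the projections $(Q_x+I)/3$ form a tight $4$-design in $G_{k,d}(\mathbb K)$.
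\end{lemma}

\begin{proof}
We have $\langle Q_x,Q_x\rangle=\tr Q_x+2d=3k+d$.
Thus the $Q_x$ form an orthogonal basis of $\mathcal H_d$, and
\[
  \sum_{x=1}^N\langle A,Q_x\rangle\langle B,Q_x\rangle=(3k+d)\langle A,B\rangle
  \qquad(A,B\in\mathcal H_d).
\]
Replace $A,B$ by $g^*Ag,g^*Bg$ and average over all isometries $g$.
The right side is unchanged, and the left side becomes $N\int\langle A,Q_V\rangle\langle B,Q_V\rangle\,d\sigma(V)$, where $Q_V:=3\Pi_V-I$.
Hence the design identity holds for the functions $\langle A,Q_V\rangle\langle B,Q_V\rangle$.
Since $\langle I,Q_V\rangle$ is a nonzero constant, they span all polynomial functions of degree at most $2$ in $\Pi_V$.
\end{proof}

We use $\tr Q_x=2$ over $\mathbb R$ and $\tr Q_x=-1$ over $\mathbb H$.
The real matrices will be assembled mainly from the following traceless pieces.

\begin{lemma}
\label[lemma]{lem:tripartite}
For $g=(g_1,g_2,g_3)\in O(4)^3$, let $B(g)\in\Sym(12)$ have $4\times4$ blocks $B_{ab}=g_a\T g_b$ for $a\neq b$ and $B_{aa}=0$.
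Then $B(g)$ is admissible, and
\begin{equation}
  \langle B(g),B(g')\rangle=2\sum_{a<b}\tr(h_a\T h_b),
  \qquad h_a:=g_a{g_a'}\T.
  \label{eq:tripartite}
\end{equation}
\end{lemma}

\begin{proof}
The matrix $W:=(g_1\ g_2\ g_3)$ satisfies $WW\T=3I$ and $B(g)=W\T W-I$, so $B(g)$ is admissible.
For $a\neq b$, the trace of $B(g)_{ab}B(g')_{ba}=g_a\T g_b{g_b'}\T g_a'$ equals $\tr(h_a\T h_b)$.
\end{proof}

\section{Triple systems}
\label{sec:triples}

For an odd integer $L$, put $\Theta_L:=\{2\pi j/L:0\leq j<L\}$.
A list $H$ of integers is a \emph{half-system} modulo $L$ if its terms and their negatives represent every nonzero residue exactly once.
In that case,
\begin{equation}
  1+2\sum_{h\in H}\cos h(\theta-\theta')=L\delta_{\theta\theta'}
  \qquad(\theta,\theta'\in\Theta_L).
  \label{eq:half-system}
\end{equation}
We use the existence of perfect and hooked Langford sequences in the following form.

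\begin{theorem}[Skolem \cite{Skolem}, Simpson \cite{Simpson}]
\label[theorem]{thm:langford}
Let $e$ be a positive odd integer, and let $l\geq2e-1$.
If $l\equiv0,1\pmod4$, then $\{e,\ldots,e+3l-1\}$ can be partitioned into $l$ triples of the form $\{\alpha,\beta,\alpha+\beta\}$.
If $l\equiv2,3\pmod4$, the same holds for $\{e,\ldots,e+3l-2\}\cup\{e+3l\}$.
\end{theorem}

\begin{lemma}
\label[lemma]{lem:frequencies}
For every $t\geq1$, there are integers $y$ and $\alpha_j,\beta_j$ $(1\leq j\leq2t-2)$ such that
\[
  1,\ 2,\ 3,\ 4,\qquad y,\ y+1,\ y+2,\ y+4,\qquad
  \alpha_j,\ \beta_j,\ \alpha_j+\beta_j\quad(1\leq j\leq2t-2)
\]
is a half-system modulo $12t+5$.
\end{lemma}

\begin{proof}
For $t\geq6$, apply \cref{thm:langford} with $e=5$ and $l=2t-2$.
If $t$ is odd, the triples cover $\{5,\ldots,6t-2\}$, and we take $y=6t-1$.
Up to sign, $y,y+1,y+2,y+4$ are then congruent to $6t-1,6t,6t+1,6t+2$.
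If $t$ is even, the triples cover $\{5,\ldots,6t-3\}\cup\{6t-1\}$, and $y=6t+3$ supplies $6t+2,6t+1,6t,6t-2$ up to sign.
The remaining cases are as follows.
\begin{center}
\begin{tabular}{@{}cccl@{}}
\toprule
$t$ & $12t+5$ & $y$ & $(\alpha_j,\beta_j)$\\
\midrule
$1$ & $17$ & $5$ & none\\
$2$ & $29$ & $9$ & $(5,7),(6,8)$\\
$3$ & $41$ & $11$ & $(5,17),(6,14),(7,9),(8,10)$\\
$4$ & $53$ & $33$ & $(5,21),(6,8),(7,17),(9,13),(10,15),(11,12)$\\
$5$ & $65$ & $20$ & $(5,28),(6,23),(7,8),(9,16),(10,17),(11,19),(12,14),(13,18)$\\
\bottomrule
\end{tabular}
\end{center}
\end{proof}

The second structure is a near-resolvable twofold triple system with a suitable colouring of its pairs.

\begin{definition}
\label[definition]{def:coloured}
A \emph{coloured system} on a finite set $U$ consists of a partition $\mathcal P_m$ of $U\setminus\{m\}$ into triples for each $m\in U$, together with a colouring of the pairs of $U$ by $1,2,3$, subject to the following conditions.
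\begin{enumerate}
\item[(a)] Each pair lies in a triple of $\mathcal P_m$ for exactly two values of $m$.
\item[(b)] The three pairs in each triple have different colours.
\item[(c)] For $p\in U$, let $\Gamma_p$ be the multigraph on $U\setminus\{p\}$ with an edge $qr$ for each $m$ such that $\{p,q,r\}\in\mathcal P_m$, and give its vertex $q$ the colour of $\{p,q\}$.
Then every component of $\Gamma_p$ has a vertex of colour $1$.
\end{enumerate}
\end{definition}

By (a), the components of $\Gamma_p$ are cycles, and by (b), adjacent vertices have different colours.

\begin{lemma}
\label[lemma]{lem:coloured}
A coloured system on $u$ points exists for every $u\geq4$ with $u\equiv1\pmod3$.
\end{lemma}

\begin{proof}
We read colours modulo $3$.
First let $u\in\{4,7,19\}$ and $U=\mathbb F_u$, and let $\omega$ be a primitive cube root of unity.
Let $\mathcal P_m$ consist of the triples $m+\{x,\omega x,\omega^2x\}$ with $x\neq0$.
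Since $\langle-1\rangle\cap\langle\omega\rangle=\{1\}$, there is a map $c:\mathbb F_u^\times\to\mathbb Z/3\mathbb Z$ with $c(-x)=c(x)$ and $c(\omega x)=c(x)+1$.
Give $\{p,q\}$ the colour $c(p-q)$.
This pair lies in a triple of $\mathcal P_m$ precisely when $q-m=\omega^{\pm1}(p-m)$, which proves (a).
The differences in a triple are $\pm(1-\omega)\omega^jx$, which proves (b).
The neighbours of $q$ in $\Gamma_p$ are $p-\omega^{\pm1}(q-p)$, so $q$ and its neighbours carry all three colours.
This proves (c).

Next let $u=10$ and $U=\mathbb F_3^2\cup\{\infty\}$, and write $p=p_1p_2$ for a point of $\mathbb F_3^2$.
Let $\mathcal P_\infty$ consist of the three lines with direction $12$, and put
\[
  \mathcal P_{00}:=\bigl\{\{10,01,11\},\{20,22,12\},\{\infty,02,21\}\bigr\},
  \qquad \mathcal P_m:=\mathcal P_{00}+m.
\]
The finite pairs in the triples of $\mathcal P_{00}$ have direction $12$ once and each other direction twice, and (a) follows.
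Give $\{\infty,p\}$ the colour $p_1+1$.
Give $\{p,q\}$ the colour $-p_1-q_1$ if $p$ and $q$ agree in a coordinate, and $1-p_1-q_1$ otherwise.
Translation by $m$ adds $m_1$ to every colour, so (b) need only be checked on $\mathcal P_{00}$ and $\mathcal P_\infty$, where it holds.
The graph $\Gamma_\infty$ consists of three triangles, and every other $\Gamma_p$ is a translate of the $9$-cycle
\[
  \Gamma_{00}=(\infty,11,10,12,21,01,20,02,22).
\]
A properly coloured odd cycle uses all three colours, so (c) holds.

For $u\equiv1\pmod3$ with $u\neq10,19$, there is a family of subsets of $U$, each of size $4$ or $7$, such that every pair lies in exactly one of them.
This is due to Hanani \cite{Hanani} for $u\equiv1,4\pmod{12}$ and to Brouwer \cite{Brouwer} for $u\equiv7,10\pmod{12}$.
Place a coloured system on each subset, and let $\mathcal P_m$ be the union of the partitions indexed by $m$ in the subsets containing $m$.
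Conditions (a)--(c) are inherited from the subsets.
\end{proof}

\section{Construction in even dimensions}
\label{sec:even}

\begin{theorem}
\label[theorem]{thm:even}
For every positive integer $k\equiv2\pmod4$, there is a tight $4$-design in $G_{k,3k-2}$.
\end{theorem}

We split $\mathbb R^d$ into four-dimensional spaces $V_m$ indexed by the points of a coloured system, and attach $2(d+1)$ matrices to each $m$.
Each is the direct sum of a matrix of trace $2$ on $V_m$, given by \cref{lem:curves}, and one traceless matrix for each triple of $\mathcal P_m$, given by \cref{lem:blocks}.
The half-system of \cref{lem:frequencies} makes matrices with the same $m$ orthogonal.
The colouring allows us to place the off-diagonal blocks of matrices with different $m$ in orthogonal subspaces.

Throughout this section, $\eps,\eps'\in\{1,-1\}$ and $\theta,\theta'\in\mathbb R$, and we abbreviate
\[
  \varphi:=\theta-\theta',\qquad c_h:=\cos h\varphi,\qquad S:=c_1+c_2+c_3+c_4.
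\]

\begin{lemma}
\label[lemma]{lem:curves}
There are admissible matrices $G(\eps,\theta)\in\Sym(4)$ of trace $2$ with
\begin{equation}
  \langle G(\eps,\theta),G(\eps',\theta')\rangle=2\delta_{\eps\eps'}+2\eps\eps'S.
  \label{eq:curves}
\end{equation}
\end{lemma}

\begin{proof}
Identify $\mathbb R^4$ with $\mathbb H$, and define
\[
  \ell(\theta):=\frac{\ii+\sqrt2\,e^{\ii\theta}\jj}{\sqrt3},
  \qquad R(\theta):x\longmapsto-\ell(\theta)\,x\,\ell(3\theta).
\]
Since $\ell(\theta)$ is a purely imaginary unit quaternion, $R(\theta)$ is a symmetric involution.
The map $x\mapsto axb$ has trace $4\operatorname{Re}(a)\operatorname{Re}(b)$.
Hence $\tr R(\theta)=0$ and
\[
  \langle R(\theta),R(\theta')\rangle
  =\frac49(1+2c_1)(1+2c_3)=\frac49(1+2S).
\]
The matrix $G(\eps,\theta):=(I+3\eps R(\theta))/2$ is admissible of trace $2$, and the left side of \eqref{eq:curves} equals $1+\eps\eps'(1+2S)$.
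\end{proof}

Now identify $\mathbb R^4$ with $\mathbb C^2$, and regard complex $2\times2$ matrices as real $4\times4$ matrices.
Transposes and traces always refer to the real matrices.
Thus the transpose of a complex matrix is its adjoint, its trace is twice the real part of its complex trace, and an antilinear map has trace $0$.
Let $\kappa$ be complex conjugation on $\mathbb C^2$, and put
\[
  X:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
  Z:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
  F:=\frac{X+Z}{\sqrt2},\quad
  \Delta_\theta(a,b):=\diag(e^{\ii a\theta},e^{\ii b\theta}).
\]
Conjugation by $F$ interchanges $X$ and $Z$.

We define two kinds of matrices $B(\eps,\theta):=B(g_1,g_2,g_3)$ as in \cref{lem:tripartite}.
The \emph{ordinary} kind has integer parameters $\alpha,\beta,\alpha',\beta'$, and the \emph{marked} kind has one integer parameter $y$.
\begin{center}
\begin{tabular}{@{}lrlll@{}}
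\toprule
Kind & $\eps$ & $g_1$ & $g_2$ & $g_3$\\
\midrule
ordinary & $1$ & $I$ & $\Delta_\theta(\alpha,\alpha')$ & $\Delta_\theta(-\beta,-\beta')$\\
 & $-1$ & $\kappa$ & $\Delta_\theta(\alpha,\alpha')$ & $\Delta_\theta(-\beta,-\beta')X$\\
\midrule
marked & $1$ & $e^{-\ii y\theta}I$ & $\Delta_\theta(0,1)$ & $F\Delta_\theta(2,4)$\\
 & $-1$ & $e^{-\ii y\theta}\kappa Z$ & $\Delta_\theta(0,1)$ & $F\Delta_\theta(2,4)$\\
\bottomrule
\end{tabular}
\end{center}
We also put
\[
  A_{23}=A_{32}:=\ii I,\qquad A_{12}=A_{21}:=Z,\qquad A_{31}:=\ii Z,
\]
and we let $A_{13}:=\ii Z$ for the ordinary kind and $A_{13}:=\ii X$ for the marked kind.

\begin{lemma}
\label[lemma]{lem:blocks}
For the ordinary and marked kinds, respectively,
\begin{align}
  \langle B(\eps,\theta),B(\eps',\theta')\rangle
  &=4\delta_{\eps\eps'}(c_\alpha+c_\beta+c_{\alpha+\beta}+c_{\alpha'}+c_{\beta'}+c_{\alpha'+\beta'}),
  \label{eq:ordinary}\\
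  \langle B(\eps,\theta),B(\eps',\theta')\rangle
  &=2S+4\delta_{\eps\eps'}(c_y+c_{y+1}+c_{y+2}+c_{y+4}).
  \label{eq:marked}
\end{align}
For both kinds, the blocks of $B(\eps,\theta)$ satisfy
\begin{equation}
  A_{ab}B_{ab}=B_{ab}A_{ba}\qquad(a\neq b).
  \label{eq:intertwining}
\end{equation}
\end{lemma}

\begin{proof}
We apply \eqref{eq:tripartite}.
For both kinds, $h_2$ and $h_3$ are complex linear.
If $\eps\neq\eps'$, then $h_1$ is antilinear, so $\tr(h_1\T h_2)=\tr(h_1\T h_3)=0$.

Consider the ordinary kind.
If $\eps\neq\eps'$, then $h_2$ is diagonal and $h_3$ is antidiagonal, so the remaining trace also vanishes.
If $\eps=\eps'$, then $h_1=I$, $h_2=\Delta_\varphi(\alpha,\alpha')$, and $h_3=\Delta_\varphi(-\beta,-\beta')$.
This gives \eqref{eq:ordinary}.

For the marked kind, $h_2=\Delta_\varphi(0,1)$ and $h_3=F\Delta_\varphi(2,4)F$ for all $\eps,\eps'$.
Both diagonal entries of $h_3$ equal $(e^{2\ii\varphi}+e^{4\ii\varphi})/2$, so
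\[
  \tr(h_2\T h_3)=\operatorname{Re}\bigl((1+e^{-\ii\varphi})(e^{2\ii\varphi}+e^{4\ii\varphi})\bigr)=S.
\]
If $\eps=\eps'$, then $h_1=e^{-\ii y\varphi}I$, and therefore
\[
  \tr(h_1\T h_2)=2(c_y+c_{y+1}),\qquad \tr(h_1\T h_3)=2(c_{y+2}+c_{y+4}).
\]
This gives \eqref{eq:marked}.

Finally, \eqref{eq:intertwining} is equivalent to $g_aA_{ab}g_a\T=g_bA_{ba}g_b\T$.
Both sides equal $\ii I$ for $\{a,b\}=\{2,3\}$, and both equal $Z$ for $\{a,b\}=\{1,2\}$.
For $\{a,b\}=\{1,3\}$, both sides equal $\eps\ii Z$ for the ordinary kind and $\ii X$ for the marked kind.
\end{proof}

\begin{proof}[Proof of \cref{thm:even}]
The case $k=2$ is the design of Conway, Hardin, and Sloane \cite{CHS}; see \cite[Section~4]{BMM}.
Let $k=4t+2$ with $t\geq1$, and put
\[
  d:=3k-2=12t+4,\qquad L:=d+1.
\]
By \cref{lem:coloured}, there is a coloured system on a set $U$ of $3t+1$ points.
Write $\mathbb R^d=\bigoplus_{p\in U}V_p$, where each $V_p$ is a copy of $\mathbb R^4=\mathbb C^2$.
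We regard triples belonging to different partitions $\mathcal P_m$ as different.
Each $\mathcal P_m$ has $t$ triples.
Mark one of them, and call the others ordinary.
With the integers of \cref{lem:frequencies}, give the marked triple the parameter $y$, and distribute the $2t-2$ pairs $(\alpha_j,\beta_j)$ among the ordinary triples, two to each.

We first choose two orthogonal spaces of $4\times4$ matrices for each pair of points.
Fix $p\in U$.
By \cref{def:coloured}(c), deleting the vertices of colour $1$ from $\Gamma_p$ leaves a disjoint union of paths.
We can therefore assign $Y_{pq}\in\{X,Z\}$ to the remaining vertices $q$ so that, for each remaining edge $qr$,
\begin{equation}
  Y_{pq}\neq Y_{pr}
  \quad\Longleftrightarrow\quad
  \text{the triple giving this edge is marked}.
  \label{eq:path-choice}
\end{equation}
Let $C_{pq}$ be $\ii I$, $\ii Y_{pq}$, or $Y_{pq}$, according as $\{p,q\}$ has colour $1$, $2$, or $3$.
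Put
\[
  E_{pq}^{\pm}:=\{M\in\mathbb R^{4\times4}:C_{pq}M=\pm MC_{qp}\}.
\]
These are the $\pm1$-eigenspaces of the isometry $M\mapsto C_{pq}MC_{qp}^{-1}$, so they are orthogonal for the Frobenius inner product.
By \cref{def:coloured}(a), each pair $\{p,q\}$ lies in exactly two triples.
Put $\eta(T,\{p,q\}):=1$ for one of these triples $T$, and $\eta(T,\{p,q\}):=-1$ for the other.

We next fit the matrices of \cref{lem:blocks} into these spaces.
Write a triple as $T=\{p_1,p_2,p_3\}$, where $p_a$ is opposite the pair of colour $a$, and let $A_{ab}$ be the matrices for its kind.
Put $\tau_{ab}:=\eta(T,\{p_a,p_b\})$ for $a<b$ and $\tau_{ab}:=1$ for $a>b$.
We claim that there are $O_1,O_2,O_3\in O(4)$ such that
\begin{equation}
  O_aC_{p_ap_b}O_a\T=\tau_{ab}A_{ab}\qquad(a\neq b).
  \label{eq:normalization}
\end{equation}
For each $a$, this is a condition on two matrices $C_{p_ap_b}$.
Conjugation by $I$ or by $F$ carries them to the corresponding two matrices $A_{ab}$; for $a=1$, this follows from \eqref{eq:path-choice}.
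The resulting pair is one of
\[
  (Z,\ii Z),\qquad(Z,\ii X),\qquad(\ii I,Z),\qquad(\ii I,\ii Z).
\]
Conjugation by $\kappa$ negates $\ii I$ and fixes $X$ and $Z$, while conjugation by $X$ negates $Z$ and fixes $\ii I$ and $X$.
On each of the four pairs, these two conjugations generate all four sign changes.
This proves the claim.

Let $B_T(\eps,\theta)$ be the matrix on $V_{p_1}\oplus V_{p_2}\oplus V_{p_3}$ with blocks $O_a\T B_{ab}O_b$, where $B(\eps,\theta)$ has the kind and the parameters of $T$.
It is obtained from $B(\eps,\theta)$ by a fixed orthogonal conjugation.
Hence it is admissible, has zero diagonal blocks, and satisfies \eqref{eq:ordinary} or \eqref{eq:marked}.
By \eqref{eq:intertwining} and \eqref{eq:normalization}, its $(p,q)$-block lies in $E_{pq}^{\eta(T,\{p,q\})}$ for all distinct $p,q\in T$.

For $m\in U$, $\eps\in\{1,-1\}$, and $\theta\in\Theta_L$, define
\begin{equation}
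  Q_m(\eps,\theta):=G(\eps,\theta)\oplus\bigoplus_{T\in\mathcal P_m}B_T(\eps,\theta),
  \label{eq:main-matrices}
\end{equation}
where the first summand acts on $V_m$.
These are $2L|U|=d(d+1)/2$ admissible matrices of trace $2$.
It remains to prove that they are pairwise orthogonal.

Let $H$ be the half-system of \cref{lem:frequencies}.
Add \eqref{eq:curves}, \eqref{eq:marked}, and the $t-1$ instances of \eqref{eq:ordinary}.
Since $2\eps\eps'S+2S=4\delta_{\eps\eps'}S$, \eqref{eq:half-system} gives
\[
  \langle Q_m(\eps,\theta),Q_m(\eps',\theta')\rangle
  =\delta_{\eps\eps'}\Bigl(2+4\sum_{h\in H}c_h\Bigr)
  =2L\,\delta_{\eps\eps'}\delta_{\theta\theta'}.
\]
Now let $m\neq m'$.
The only nonzero diagonal block of $Q_m(\eps,\theta)$ is its $(m,m)$-block, so the diagonal blocks contribute nothing to $\langle Q_m(\eps,\theta),Q_{m'}(\eps',\theta')\rangle$.
If both matrices have a nonzero $(p,q)$-block with $p\neq q$, then these blocks come from the two triples containing $\{p,q\}$.
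One lies in $E_{pq}^+$ and the other in $E_{pq}^-$, so they too contribute nothing.
The theorem follows from \cref{lem:criterion}.
\end{proof}

\section{Nonuniqueness of tight \texorpdfstring{$4$}{4}-designs}
\label{sec:nonuniqueness}

The tight $4$-design in $G_{2,4}$ is unique up to $O(4)$ \cite[Theorem~5.1]{BMM}.
In every other case of \cref{thm:even}, the design can be deformed.

\begin{theorem}
\label[theorem]{thm:nonuniqueness}
Let $k\geq6$ satisfy $k\equiv2\pmod4$, and put $d:=3k-2$.
There is a continuous family $(D_s)$ of tight $4$-designs in $G_{k,d}$, indexed by a torus of dimension $d(d-4)/48$, in which each $O(d)$-orbit occurs for only finitely many $s$.
In particular, $G_{k,d}$ contains uncountably many noncongruent tight $4$-designs.
\end{theorem}

\begin{proof}
The coloured system has $t(3t+1)=d(d-4)/48$ triples.
Choose $s_T\in\mathbb R/2\pi\mathbb Z$ for each of them, and replace $B_T(\eps,\theta)$ by $B_T(\eps,\theta+s_T)$ in \eqref{eq:main-matrices}.
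Denote the resulting matrices by $Q_x^s$, where $x=(m,\eps,\theta)$.
Equations \eqref{eq:ordinary} and \eqref{eq:marked} depend on the angles only through their difference, and \eqref{eq:intertwining} holds for all angles.
Thus the $Q_x^s$ again give a tight $4$-design $D_s$.

Suppose that infinitely many $D_s$ are congruent to one design $D$.
Each congruence induces a bijection from the set of indices $x$ to $D$, and infinitely many of these bijections coincide.
Hence, for some $s$, there are infinitely many $s'$ for which some $g\in O(d)$ satisfies
\begin{equation}
  gQ_x^sg\T=Q_x^{s'}\qquad\text{for all }x.
  \label{eq:congruence}
\end{equation}
The projection $\Pi_{V_m}$ has inner product $2$ with the matrices whose first index is $m$, and inner product $0$ with the others.
Expanding it in the orthogonal basis gives
\[
  \sum_{\eps,\theta}Q^s_{(m,\eps,\theta)}=L\,\Pi_{V_m}
\]
for every $s$.
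Therefore $g$ preserves each $V_m$.
Comparing $(m,m)$-blocks in \eqref{eq:congruence} shows that $g|_{V_m}$ commutes with $G(\eps,\theta)$ for all $\eps$ and all $\theta\in\Theta_L$.
These matrices span $\Sym(4)$, because the $Q_x^s$ span $\Sym(d)$.
Thus $g|_{V_m}=\pm I$, and there are only finitely many possibilities for $g$.

Each $g$ determines all the matrices $B_T(1,s_T')$.
The $(1,2)$-block of $B(1,\theta)$ is $\Delta_\theta(\alpha,\alpha')$ or $\Delta_\theta(y,y+1)$, with $\alpha,y\neq0$.
It determines $\theta$ modulo $2\pi$ up to finitely many choices.
So only finitely many $s'$ satisfy \eqref{eq:congruence}, a contradiction.
\end{proof}

\section{Construction in odd dimensions}
\label{sec:odd}

In odd dimensions, the summand of trace $2$ can be the $1\times1$ matrix $(2)$.
The combinatorial structure then comes from the following theorem.

\begin{theorem}[Lamken and Wilson {\cite[Theorem~1.1]{LW}}]
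\label[theorem]{thm:LW}
Let $\Gamma$ be a digraph without loops or repeated arcs, whose arcs are coloured with $r$ colours, with $e$ arcs of each colour.
Attach to each vertex the vector in $\mathbb Z^{2r}$ of its in- and out-degrees in each colour.
Suppose that $(a,\ldots,a)$ is an integer combination of these vectors, where $a>0$.
For all sufficiently large $d$ with $a\mid d-1$ and $e\mid d(d-1)$, the digraph on $d$ vertices having one arc of each colour from every vertex to every other is an arc-disjoint union of copies of $\Gamma$.
\end{theorem}

\begin{theorem}
\label[theorem]{thm:odd}
For every sufficiently large $k\equiv1\pmod{32}$, there is a tight $4$-design in $G_{k,3k-2}$.
\end{theorem}

\begin{proof}
Put $d:=3k-2$, so that $d\equiv1\pmod{96}$.
Let $\Gamma$ have three disjoint $4$-sets $W_1,W_2,W_3$ of vertices, and eight further vertices, called apexes, labelled by $\mathbb F_8$.
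Draw blue arcs in both directions between vertices in different sets $W_a$, and a red arc from each apex to each vertex of $W_1\cup W_2\cup W_3$.
There are $96$ arcs of each colour.
In the order blue in, blue out, red in, red out, the degree vectors are $(8,8,8,0)$ and $(0,0,0,12)$.
Thus \cref{thm:LW} applies with $a=24$, and gives a decomposition on the $d$ coordinates of $\mathbb R^d$.

Considering the red arcs shows that each coordinate $m$ is an apex in exactly $l:=(d-1)/12$ copies of $\Gamma$, whose sets $W_a$ partition the other coordinates.
Since $4\mid l$, \cref{thm:langford} with $e=1$ partitions $\{1,\ldots,3l\}$ into triples $\{\alpha,\beta,\alpha+\beta\}$.
For each $m$, assign these triples bijectively to its $l$ copies.

Identify $\mathbb F_8$ with $\mathbb F_2^3$, and put $w_x:=\kappa^{x_1}X^{x_2}Z^{x_3}$ and $E_x:=\mathbb Cw_x\subset\mathbb R^{4\times4}$.
Then $E_x\T E_{x'}\subset E_{x+x'}$, and every element of $E_x$ is traceless for $x\neq0$.
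Hence the eight planes $E_x$ are pairwise orthogonal.
Fix distinct $\lambda_1,\lambda_2,\lambda_3\in\mathbb F_8$.
In each copy of $\Gamma$, fix identifications of the coordinate spaces $\mathbb R^{W_a}$ with $\mathbb C^2$.
If $m$ is the apex labelled $x$ in this copy, and $\{\alpha,\beta,\alpha+\beta\}$ is the assigned triple, place on these twelve coordinates the matrix
\[
  B\bigl(w_{\lambda_1x},\ e^{\ii\alpha\theta}w_{\lambda_2x},\ e^{-\ii\beta\theta}w_{\lambda_3x}\bigr).
\]
Its $(a,b)$-block lies in $E_{(\lambda_a+\lambda_b)x}$.
For $\theta\in\Theta_{6l+1}$, let $Q_m(\theta)$ be the direct sum of these $l$ matrices and the entry $2$ in position $(m,m)$.
This gives $d(6l+1)=d(d+1)/2$ admissible matrices of trace $2$.

By \eqref{eq:tripartite} and \eqref{eq:half-system},
\[
  \langle Q_m(\theta),Q_m(\theta')\rangle
  =4+8\sum_{h=1}^{3l}\cos h(\theta-\theta')
  =4(6l+1)\delta_{\theta\theta'}.
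\]
For $m\neq m'$, the diagonals of $Q_m(\theta)$ and $Q_{m'}(\theta')$ have disjoint supports.
So do summands coming from different copies of $\Gamma$, since the copies share no blue arc.
Summands coming from the same copy have different labels $x$, so their corresponding blocks lie in orthogonal planes.
Thus \cref{lem:criterion} applies.
\end{proof}

\section{Quaternionic Grassmannians}
\label{sec:quaternionic}

Over $\mathbb H$, the nonzero trace comes from the $1\times1$ matrix $(-1)$, and the orthogonal decomposition $\mathbb H=\mathbb C\oplus\mathbb C\jj$ plays the role of the spaces $E_{pq}^\pm$.

\begin{theorem}
\label[theorem]{thm:quaternionic}
For every positive integer $k\equiv0,1\pmod4$, there is a tight $4$-design in $G_{k,3k+1}(\mathbb H)$.
\end{theorem}

\begin{proof}
Put $d:=3k+1$ and $L:=2d-1=6k+1$.
Since $d\equiv1,4\pmod{12}$, there is a family of $4$-subsets of the $d$ coordinates covering every pair exactly once \cite{Hanani}.
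Order each subset $W$, and define $\gamma_{mp}\in\{1,\jj\}$ for distinct $m,p\in W$ by
\[
  (\gamma_{mp})_{m,p\in W}=
  \begin{pmatrix}
    \cdot&1&1&1\\
    1&\cdot&1&\jj\\
    1&\jj&\cdot&1\\
    1&1&\jj&\cdot
  \end{pmatrix}.
\]
Whenever $W=\{m,m',p,q\}$, exactly one of the equalities $\gamma_{mp}=\gamma_{mq}$ and $\gamma_{m'p}=\gamma_{m'q}$ holds.

Each coordinate $m$ lies in $k$ subsets $W$.
By \cref{thm:langford} with $e=1$, we can assign to them triples $\{\alpha,\beta,\alpha+\beta\}$ partitioning $\{1,\ldots,3k\}$.
Give the three points $p\in W\setminus\{m\}$ the values $f_p=0,\alpha,\alpha+\beta$, in order.
With $e_1,\ldots,e_d$ the standard basis and $\theta\in\Theta_L$, put
\[
  v_{m,W}(\theta):=\sum_{p\in W\setminus\{m\}}e_p\,\gamma_{mp}e^{\ii f_p\theta},
  \qquad
  Q_m(\theta):=\sum_{W\ni m}v_{m,W}(\theta)v_{m,W}(\theta)^*-I.
\]
For fixed $m$, the $k$ vectors have disjoint supports and squared norm $3$.
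Hence $Q_m(\theta)$ is admissible, and its only nonzero diagonal entry is $-1$, in position $(m,m)$.
Its nonzero off-diagonal entries are $\gamma_{mp}e^{\ii(f_p-f_q)\theta}\,\overline{\gamma_{mq}}$, for distinct $p,q\in W\setminus\{m\}$ with $m\in W$.
Therefore
\[
  \langle Q_m(\theta),Q_m(\theta')\rangle
  =1+2\sum_{h=1}^{3k}\cos h(\theta-\theta')=L\delta_{\theta\theta'}.
\]
The $(p,q)$-entry lies in $\mathbb C$ if $\gamma_{mp}=\gamma_{mq}$, and in $\mathbb C\jj$ otherwise.
For $m\neq m'$, the matrices $Q_m(\theta)$ and $Q_{m'}(\theta')$ both have a nonzero $(p,q)$-entry only when $\{m,m',p,q\}$ is one of the subsets $W$.
In that case, one entry lies in $\mathbb C$ and the other in $\mathbb C\jj$.
Thus the $d(2d-1)$ matrices are pairwise orthogonal, and \cref{lem:criterion} applies.
\end{proof}

\begin{corollary}
\label[corollary]{cor:28}
The maximum number of equiangular lines in $\mathbb H^4$ is $28$.
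It is attained by the lines spanned by
\[
  (0,1,z,z^3)\T,\quad(1,0,z,\jj z^3)\T,\quad(1,\jj z,0,z^3)\T,\quad(1,z,\jj z^3,0)\T,
\]
where $z$ runs over the complex seventh roots of unity.
These lines form a tight projective $2$-design.
\end{corollary}

\begin{proof}
This is the design of \cref{thm:quaternionic} for $k=1$.
For distinct lines $V,V'$ in it, the identity $\langle3\Pi_V-I,3\Pi_{V'}-I\rangle=0$ gives $\langle\Pi_V,\Pi_{V'}\rangle=2/9$.
One can also see directly that $|v^*v'|^2=2$ for any two distinct listed vectors.
Within one of the four families, $|1+\zeta+\zeta^3|^2=2$ for every seventh root of unity $\zeta\neq1$.
Between two families, $v^*v'$ is the sum of a unit in $\mathbb C$ and a unit in $\mathbb C\jj$.
Finally, the projections onto equiangular lines have a nonsingular Gram matrix, so there are at most $\dim\mathcal H_4=28$ such lines.
\end{proof}

\end{document}
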